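# Dominating Set on weakly closed graphs has kernel size $k^{\Theta(\log k/\log\log k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koana, Komusiewicz and Sommer asked whether Dominating Set, parameterized by the solution size $k$, has a polynomial kernel on weakly $\gamma$-closed graphs for constant $\gamma$. We show that it has none, already for $\gamma=2$, unless coNP ⊆ NP/poly. We also give a kernel of size $k^{O(\log k/\log\log k)}$ for every fixed $\gamma$. This exponent is optimal up to a constant factor, unless coNP has nondeterministic circuits of quasi-polynomial size. Finally, we improve the best running time from $k^{O(\gamma^2k^3)}n^{O(1)}$ to $(\gamma k)^{O(\gamma k)}n^{O(1)}$.

## 1. Introduction

A graph is *weakly $\gamma$-closed* if its vertices can be ordered so that any two nonadjacent vertices $u<v$ have fewer than $\gamma$ common neighbors after $u$. Fox, Roughgarden, Seshadhri, Wei and Wein [7] introduced these graphs as a model of social networks. They generalize both degenerate graphs and $c$-closed graphs, in which nonadjacent vertices have fewer than $c$ common neighbors.

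### Previous results

Dominating Set has kernels of size $k^{O(d^2)}$ on $d$-degenerate graphs [14] and $k^{O(c)}$ on $c$-closed graphs [9]. Polynomial kernels are also known for covering problems in semi-ladder-free set systems [8], a setting that does not contain the weakly closed graphs.

Koana, Komusiewicz and Sommer [10, 11] asked whether there is a kernel of size $k^{f(\gamma)}$ on weakly $\gamma$-closed graphs. They obtained one for split graphs and for graphs of bounded clique number [11].

For general weakly closed graphs, Lokshtanov and Surianarayanan [13] gave an algorithm with running time $k^{O(\gamma^2k^3)}n^{O(1)}$. Cheng, Mock and Rossmanith [2] recently obtained the same running time in a more general setting, and bounded minimal domination cores by $k^{O(\gamma k^2)}$. These results give only exponential kernels. To our knowledge, no superpolynomial lower bound was known for any fixed $\gamma$.

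### New results

A *compression* is a polynomial-time map to an equivalent instance of an arbitrary fixed language. Every kernel is a compression. Logarithms are binary.

**Theorem 1.** Consider Dominating Set on weakly 2-closed graphs.

* (a) It has no compression to $k^{O(1)}$ bits unless coNP ⊆ NP/poly.
* (b) There is an $\varepsilon>0$ such that it has no compression to $O(k^{\varepsilon\log k/\log\log k})$ bits, unless every language in coNP has nondeterministic circuits of size $2^{O(\log^2 n)}$.

**Theorem 2.** Given a weakly $\gamma$-closed graph $G$ and $k\ge16$, one can compute in polynomial time an induced subgraph $G'$ with
$$(\gamma k)^{O(\gamma^4\log k/\log\log k)}$$
vertices such that $G'$ has a dominating set of size at most $k$ if and only if $G$ has one. The degree of the polynomial running time does not depend on $\gamma$.

**Theorem 3.** For $k\ge2$, Dominating Set on weakly $\gamma$-closed graphs can be solved in time $(\gamma k)^{O(\gamma k)}n^{O(1)}$.

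Weakly 1-closed graphs are the quasi-threshold graphs [10]. Each of their components has a universal vertex, so the problem is trivial on them. For every other fixed $\gamma$, Theorems 1 and 2 determine the optimal kernel size to be $k^{\Theta(\log k/\log\log k)}$, under the assumption in Theorem 1(b). We know of no earlier classical problem, parameterized by solution size, with matching quasi-polynomial kernel bounds.

Theorem 3 essentially extends the $k^{O(dk)}$ bound of Alon and Gutner [1] from degenerate to weakly closed graphs.

### Ideas

The lower bound starts from prefix trees, which [10] used to select an instance for *Independent* Dominating Set. Without independence, a solution can cheat by dominating a whole tree with one extra vertex. We therefore select the instance in stages. Each stage fixes $\Theta(\log k)$ bits and uses a polylogarithmic factor more trees than the next, so that cheating never pays. There is room for $\Theta(\log k/\log\log k)$ stages.

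The kernel shows that such a geometric decay is unavoidable. We split the vertices to be dominated into regions, each dominated by a single root, and mark vertices in rounds. A round multiplies the number of marked vertices by $\mathrm{poly}(k)$. By an exchange argument, it also divides by $\sqrt{\log k}$ the number of regions in which an optimal solution has many unmarked vertices.

## 2. Preliminaries

Fix a weakly $\gamma$-closed graph $G=(V,E)$ and an order $<$ as in the definition. Such an order can be found greedily in polynomial time. We say that $v$ *dominates* $u$ if $u\in N[v]$; this relation is symmetric. Let $Q(u)$ be the set of neighbors of $u$ that come after $u$.

We use the following property throughout (see [10, Lemma 2.1]).

> (★) If $v$ dominates at least $\gamma$ vertices of $Q(u)$, then $v$ dominates $u$.

Indeed, otherwise $u$ and $v$ are distinct, nonadjacent, and have $\gamma$ common neighbors after $\min(u,v)$.

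The *trace* of $v$ on a set $A$ is $N[v]\cap A$. Bounds like the next one appear in [13, 2]; we include a short proof.

**Lemma 4.** There are at most $(|A|+1)^{\gamma+2}$ distinct traces on any $A\subseteq V$.

*Proof.* By the Sauer–Shelah lemma, it suffices to show that no set of $m=\gamma+3$ vertices is shattered by closed neighborhoods. A shattered set would give distinct $a_1,\dots,a_m$ and distinct $b_1,\dots,b_m$ such that $b_i$ dominates $a_j$ exactly when $i\ne j$.

By symmetry, assume that $a_1$ is the first of all these vertices. For $j\neq1$, the vertex $a_j$ dominates at least $m-3=\gamma$ vertices $b_i\in Q(a_1)$. So $a_j\in Q(a_1)$ by (★). Since $b_1$ dominates $a_2,\dots,a_m$, it dominates $a_1$ by (★), a contradiction. ∎

## 3. The lower bound

**Proposition 5.** Let $b,d\ge1$, $t=bd$ and $0\le\kappa<s$. Given graphs $G_x$ on the vertex set $[s]$, one for each $x\in\{0,1\}^t$, one can construct a weakly 2-closed graph $G$ and an integer
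$$k\le s^8\,2^b\,(2t)^{O(d)}$$
such that $G$ has a dominating set of size at most $k$ if and only if some $G_x$ has a vertex cover of size at most $\kappa$. The construction takes time polynomial in $2^tk$.

### 3.1 Construction

Put $g=14t$ and $p=2s^3$. For a nonempty binary string $w$, let $\mathrm{sib}(w)$ be $w$ with its last bit flipped. A string counts as a prefix of itself.

**Pools.** We use disjoint pools $H_d,H_{d-1},\dots,H_0$, whose members are called *trees*.

The trees of $H_d$ are indexed by the unordered pairs $\{(v,a),(w,a')\}\subseteq[s]\times[p]$ with $v\ne w$. For $i=d,\dots,1$:

* let $n_i=|H_i|+\dots+|H_d|$;
* let $q_i$ be the least prime that is at least $\max(gn_i,2^{b+1})$;
* index the trees of $H_{i-1}$ by $\mathbb Z_{q_i}\times\{0,\dots,g\}$.

**Selectors.** The graph has three kinds of *selector* vertices.

* *Tree nodes.* A tree $h\in H_i$ has a node $(h,w)$ for each binary string $w$ with $1\le|w|\le ib$. Two nodes of one tree are adjacent if one string is a prefix of the other. The trees of $H_0$ have no nodes.
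* *Literals.* For each stage $i\in[d]$, there is a literal $\ell(x,\beta,\sigma,a)$ for all $x\in\{0,1\}^{(i-1)b}$, $\beta\in[b]$, $\sigma\in\{0,1\}$ and $a\in\mathbb Z_{q_i}$.
* *Copies.* There is a copy $c(x,v,a)$ for all $x\in\{0,1\}^t$, $v\in[s]$ and $a\in[p]$.

Partition the selectors into *groups*. Each nonempty tree is a group, the literals with the same $(i,\beta,\sigma)$ form a group, and the copies with the same $v$ form a group. There are $A=n_1+2t+s$ groups. Give each group an *apex* adjacent to all its members, and attach a pendant vertex to each apex.

**Guards.** The remaining vertices are *guards*. A guard is *hosted at $x$ in the tree $h$* if we make it adjacent to $(h,w)$ for every nonempty prefix $w$ of $x$.

Consider a stage $i\in[d]$ and write $q=q_i$. The *clients* of this stage are the $n_i$ trees in $H_i\cup\dots\cup H_d$. Give the clients pairwise disjoint sets $J_h\subseteq\mathbb Z_q$ of size $g$. Fix an injection $\lambda$ from the nonempty binary strings of length at most $b$ into $\mathbb Z_q$. For each $x\in\{0,1\}^{(i-1)b}$, add the following guards.

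* *Bit guards.* For each $\beta\in[b]$ and $a,a'\in\mathbb Z_q$, add a guard adjacent to $\ell(x,\beta,0,a)$ and $\ell(x,\beta,1,a')$. Host it at $x$ in the tree of $H_{i-1}$ with index $(a-a',\ a\bmod g)$. In the second coordinate, $a$ is read as an integer in $\{0,\dots,q-1\}$.
* *Forcing guards.* For each string $y$ with $1\le|y|\le b$, each client $h$ and each $j\in J_h$, add a guard adjacent to $(h,\mathrm{sib}(xy))$ and to the literals
$$\ell\big(x,\beta,1-y_\beta,\ j+\beta\lambda(y)\big),\qquad \beta=1,\dots,|y|.$$
Host it at $x$ in the tree of $H_{i-1}$ with index $(j,g)$.

Finally, add the *edge guards*. For each $x\in\{0,1\}^t$, each edge $vw$ of $G_x$ and all $a,a'\in[p]$, add a guard adjacent to $c(x,v,a)$ and $c(x,w,a')$. Host it at $x$ in the tree $\{(v,a),(w,a')\}$ of $H_d$.

There are no other edges. Set
$$k=A+b\sum_{i=1}^d(q_i+n_i)+\kappa p.$$

We have $n_d\le4s^8$. Let $N_i=\max(n_i,2^{b+1})$. Bertrand's postulate gives $q_i\le2gN_i$, and hence $N_{i-1}\le3g^2N_i$ for $i\ge2$. This gives the bound on $k$. The size of $G$ and the construction time are polynomial in $2^tk$.

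### 3.2 The graph is weakly 2-closed

**Claim.** Two selectors in different groups have at most one common guard.

*Proof.* We show that the two selectors determine any common guard.

*One of them is a copy.* The guard is an edge guard, and the copy determines $x$. The other selector is either the second copy or a node of the host tree. Either one determines the guard.

*Both are tree nodes.* The guard is a forcing guard. The tree in the pool of smaller index is its host, and determines the stage and $j$. The other node determines $x$ and $y$.

*Both are literals.* They determine the stage and $x$. If they have the same $\beta$, the guard is the unique bit guard on them. If they have positions $\beta\ne\beta'$, it is a forcing guard. Then $j+\beta\lambda(y)$ and $j+\beta'\lambda(y)$ determine $j$ and $y$, because $q$ is a prime larger than $b$.

*One is a literal and the other a tree node.* The literal determines the stage and $x$. The pool of the tree determines whether it is the client or the host.

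* If it is the client, the node determines $y$, and then the literal determines $j$.
* If it is a host with index $(j,g)$, the guard is a forcing guard, and the literal determines $\lambda(y)$.
* If it is any other host, the guard is a bit guard. The host determines $a-a'$, and the literal determines $\beta$ and one of $a,a'$. ∎

Order the vertices as follows: tree nodes by increasing string length, then the other selectors, then guards, apexes and pendant vertices. Let $u<v$ be nonadjacent. We show that they have at most one common neighbor after $u$.

A vertex that is not a selector has at most one later neighbor. So assume that $u$ is a selector. Its later neighbors are guards, its apex and, if it is a tree node, its descendants.

* Let $v$ be a selector of another group. Then all common neighbors are guards, and the Claim applies.
* Let $v$ be in the group of $u$. The neighbors of a guard within one group form a clique, so $u$ and $v$ share no guard. No descendant of $u$ is adjacent to $v$. Only the apex remains.
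* Let $v$ be a guard. Every common later neighbor is a descendant of $u$. If the tree of $u$ hosts $v$, there is none, since the neighbors of $v$ in that tree are closed under taking ancestors. Otherwise $v$ has at most one neighbor in that tree.
* An apex of another group has no common neighbor with $u$, and a pendant vertex has degree one.

Hence $G$ is weakly 2-closed.

### 3.3 From a vertex cover to a dominating set

Let $U$ be a vertex cover of $G_{x^*}$ with $|U|\le\kappa$. Write $x^*=y^1\cdots y^d$ in blocks of length $b$, and put $x^i=y^1\cdots y^i$. Take:

* all apexes;
* in each tree, all nodes whose string is $\mathrm{sib}(w)$ for a nonempty prefix $w$ of $x^*$;
* all literals $\ell(x^{i-1},\beta,y^i_\beta,a)$;
* all copies $c(x^*,v,a)$ with $v\in U$.

These are at most $k$ vertices. The apexes dominate everything except the guards.

A guard hosted at a string $x$ that is not a prefix of $x^*$ is dominated by its host tree, at the first position where $x$ and $x^*$ differ.

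Now consider the guards hosted at prefixes of $x^*$. Bit guards are dominated by literals, and edge guards by copies. A forcing guard for $(x^{i-1},y)$ is dominated by its client node if $y$ is a prefix of $y^i$. Otherwise $1-y_\beta=y^i_\beta$ for some $\beta\le|y|$, and it is dominated by a literal.

### 3.4 From a dominating set to a vertex cover

Let $D$ be a dominating set with $|D|\le k$. Because of the pendant vertices, we may assume that $D$ contains all apexes. Each guard in $D$ can then be replaced by an adjacent selector. So we may assume that $D$ contains no guard.

Define $x^*=y^1\cdots y^d$ block by block. Given $x^{i-1}$, let $y^i_\beta$ be a value $\sigma$ that maximizes the number of literals $\ell(x^{i-1},\beta,\sigma,\cdot)$ in $D$. Call the literals $\ell(x^{i-1},\beta,1-y^i_\beta,\cdot)$ *minority literals*. Let

* $M$ be the number of minority literals in $D$;
* $P$ be the number of tree nodes in $D$ whose string is a prefix of $x^*$;
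* $C$ be the number of copies $c(x^*,\cdot,\cdot)$ in $D$.

Call a tree *spoiled* if it contains a node counted by $P$. There are at most $P$ spoiled trees. A guard hosted at a prefix of $x^*$ is dominated by its host tree only if that tree is spoiled.

**Counting literals.** Fix $i$ and $\beta$, and write $q=q_i$. Let $m\ge m'$ be the numbers of literals in $D$ for $(x^{i-1},\beta)$ with the majority and the minority value.

Exactly $(q-m)(q-m')$ of the bit guards for $(x^{i-1},\beta)$ are not dominated by a literal. Each tree hosts at most $\lceil q/g\rceil\le2q/g$ of these guards. Thus
$$(q-m)(q-m')\le 2Pq/g.$$
If $m'\le2q/3$, this gives $m\ge q-6P/g$. Otherwise $m+m'/2\ge q$. In both cases,
$$m+m'\ \ge\ q_i+m'/2-6P/g.\tag{1}$$

**Counting tree nodes.** Fix $i$ and a nonempty prefix $y$ of $y^i$. The forcing guards for $(x^{i-1},y)$ have distinct hosts and pairwise share no literal. All their literals are minority literals. So at most $P+M$ of them are dominated by a host or by a literal. Each client has $g$ of these guards. Therefore the number of nodes in $D$ with string $\mathrm{sib}(x^{i-1}y)$ is at least
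$$n_i-(P+M)/g.\tag{2}$$

**Summing.** Add the $t$ bounds (1), the $t$ bounds (2), the apexes, and the vertices counted by $P$ and $C$. These count disjoint sets of vertices. Since $g=14t$,
$$|D|\ \ge\ (k-\kappa p)+\frac M2-\frac{7tP+tM}{g}+P+C\ \ge\ (k-\kappa p)+\frac P2+C.$$
Hence
$$P/2+C\le\kappa p.\tag{3}$$

Let $U$ be the set of $v\in[s]$ for which fewer than $p/(\kappa+1)$ of the copies $c(x^*,v,\cdot)$ are missing from $D$. If $|U|\ge\kappa+1$, then $C>\kappa p$, contradicting (3).

Suppose that an edge of $G_{x^*}$ has no end in $U$. Then at least $p^2/(\kappa+1)^2\ge2sp$ of its edge guards are not dominated by a copy. These guards have distinct hosts, so $P\ge2sp>2\kappa p$, again contradicting (3).

Thus $U$ is a vertex cover of $G_{x^*}$ of size at most $\kappa$. This proves Proposition 5. ∎

### 3.5 Proof of Theorem 1

Let $s$ be large, $b=\lceil\log s\rceil$ and $d\le\log s/\log\log s$. Proposition 5 combines $T=2^{bd}\ge s^d$ instances of Vertex Cover into one instance with $k\le s^{c_0}$, where $c_0$ is an absolute constant. We choose $d$ so that the assumed compression outputs fewer than $T$ bits.

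* In (a), a sufficiently large constant $d$ works, and $T=s^{O(1)}$.
* In (b), take $d=\lfloor\log s/\log\log s\rfloor$ and $\varepsilon=1/(2c_0^2)$. Then $T=2^{O(\log^2s)}$.

We finish with the argument of Fortnow and Santhanam [6]. Fix $s$ and $\kappa$, and let $f$ be the construction followed by the compression. Let $Y$ be any nonempty set of no-instances of Vertex Cover with these parameters. Some string is the image under $f$ of at least $2^{-T}|Y|^T$ tuples in $Y^T$. At least half of the members of $Y$ occur in these tuples.

There are at most $2^{s^2}$ no-instances. By repeated halving, there is a list of at most $s^2+1$ strings, all outside the target language, such that every no-instance occurs in a tuple mapped to the list. No yes-instance occurs in such a tuple.

With the list as advice, a nondeterministic machine recognizes the no-instances by guessing the tuple. Its time and advice are polynomial in $Ts$. Since Vertex Cover is NP-complete, both statements follow. ∎

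## 4. The kernel

We use domination cores, following [3, 4]. A *$W$-dominator* is a set $D\subseteq V$ with $W\subseteq N[D]$. Call $W\subseteq V$ a *core* if every minimum-size $W$-dominator of size at most $k$ dominates $V$. Call $z\in W$ *redundant* if every minimum-size $(W-z)$-dominator of size at most $k$ dominates $z$.

The set $V$ is a core. If $W$ is a core and $z$ is redundant, then $W-z$ is a core, because a minimum $(W-z)$-dominator that dominates $z$ is a minimum $W$-dominator. Our task is thus to find a redundant vertex whenever $W$ is large.

### 4.1 Sets that dominate almost everything

**Lemma 6.** Given $X\subseteq V$ and integers $\rho\ge1$ and $\eta\ge0$, one can compute in polynomial time a set $X^*\subseteq X$ with
$$|X^*|\le(\eta+\gamma\rho+1)(2\rho)^{\gamma\rho+1}$$
and the following property: every $B\subseteq V$ with $|B|\le\rho$ and $|X\setminus N[B]|\le\eta$ dominates $X\setminus X^*$.

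*Proof.* Call such a set $B$ *good*. Good sets remain good when $X$ shrinks. So it suffices, while $|X|$ exceeds the bound, to find and delete a vertex $z\in X$ that every good set dominates.

If $|Q(z)\cap X|>\eta+\gamma\rho$ for some $z\in X$, then every good set dominates $z$ by (★). Assume that there is no such vertex.

Call $v\in V$ a *splitter* of a set $X'$ if
$$|X'|/(2\rho)\le|N[v]\cap X'|<|X'|.$$
Put $X_0=X$. Given $X_i$, let $v_i$ be its *last* splitter in the order $<$, and put $X_{i+1}=X_i\cap N[v_i]$. Stop on reaching $X_{\gamma\rho}$ or a set without a splitter. Every set constructed has more than $2\rho(\eta+\gamma\rho+1)$ elements. Let $z$ be any vertex of the final set.

Suppose that a good set $B$ does not dominate $z$. It dominates at least half of each $X_i$, so it contains a splitter of each $X_i$. The process therefore reached $X_{\gamma\rho}$. By pigeonhole, some $u\in B$ is a splitter of $\gamma+1$ of the sets, with indices $i_1<\dots<i_\gamma<j$.

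Let $R=\{v_{i_1},\dots,v_{i_\gamma}\}$. These $\gamma$ vertices are distinct, and each dominates $X_j$, which contains $z$. So each differs from $u$, and by its choice comes after $u$. Let $Y=N[u]\cap X_j$, so that $|Y|>\eta+\gamma\rho+1$. Let $y$ be the first vertex of $Y$.

If $y<u$, then $R\subseteq Q(y)$. By (★), every vertex of $Y$ dominates $y$. Hence $|Q(y)\cap X|\ge|Y|-1>\eta+\gamma\rho$, contrary to our assumption.

If $y\ge u$, then $Y-u\subseteq Q(u)$. By (★), $R\subseteq Q(u)$. By (★) again, $z$ dominates $u$, a contradiction. ∎

Put $n_0=(\gamma k+2)(2k)^{\gamma k+1}$ and $K=\lceil k\ln n_0\rceil$. Then $\gamma k\le K\le(\gamma k)^{O(1)}$.

If $|W|>n_0$, then Lemma 6 with $\rho=k$ and $\eta=1$ finds a redundant vertex. Otherwise, for each $z\in W$, run the greedy set cover algorithm on $W-z$, using only vertices outside $N[z]$. If $k$ such vertices can dominate $W-z$, the greedy algorithm succeeds within $K$ steps. If it does not succeed, $z$ is redundant.

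In Sections 4.2 and 4.3 we may therefore assume:

> (C) For each $z\in W$ we know a set $D_z$ with $|D_z|\le K$ and $W\setminus N[D_z]=\{z\}$.

By (★), each member of $D_z$ dominates fewer than $\gamma$ vertices of $Q(z)$. Hence
$$|Q(z)\cap W|\le\gamma K\qquad\text{for all }z\in W.\tag{4}$$

### 4.2 A decomposition into regions

**Lemma 7.** There is an integer $L=K^{O(\gamma^2)}$ such that, for every nonempty $Y\subseteq W$, one can compute in polynomial time

* a partition $Y=Y_0\cup Y_1\cup\dots\cup Y_m$, whose parts $Y_1,\dots,Y_m$ are nonempty and are called *regions*,
* *roots* $r_1,\dots,r_m\in V$ and a set $F\subseteq V$ of *templates*,
* a partition $V=V_0\cup V_1\cup\dots\cup V_m$,

with $m,|Y_0|,|F|\le L$ and the following properties.

1. For $j\ge1$, we have $Y_j\subseteq Q(r_j)$ and $Y\not\subseteq N[r_j]$.
2. For $j\ge1$, we have $V_j\subseteq Q(r_j)$, and each $v\in V_j$ dominates at most $L$ vertices of $Y\setminus Y_j$.
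3. Each $v\in V_0$ has a template $f\in F$ such that $N[v]$ and $N[f]$ differ on at most $L$ vertices of $Y$.

*Proof.* **Pieces.** Start with the single piece $Y$ and perform $2\gamma$ rounds. In a round, take from each nonempty piece $X$ a pivot $z$ and move it to $Y_0$. Split $X-z$ into at most $K$ pieces, each dominated by one member of $D_z$. After the last round, move all pieces of size at most $\gamma K+1$ to $Y_0$. Now $|Y_0|\le K^{O(\gamma)}$, and $p\le K^{2\gamma}$ pieces remain.

Each remaining piece $X$ has received $2\gamma$ vertices that each dominate it, one per round. The vertex of a round misses that round's pivot, while the vertices of earlier rounds dominate this pivot. So these vertices are distinct, and none of them dominates $Y$.

Let $x$ be the first vertex of $X$. Fewer than $\gamma$ of these vertices come after $x$, since otherwise (★) gives $X-x\subseteq Q(x)$, contradicting (4). We can therefore choose a set $C_X$ of $\gamma$ of them that precede $x$. Then $X\subseteq Q(c)$ for every $c\in C_X$.

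Call $v$ *big* in $X$ if it dominates at least $\gamma$ vertices of $X$. By (★), it then dominates all of $C_X$.

**Templates.** Let $R=\bigcup_XC_X$ and
$$F_0=R\ \cup\bigcup_{c,c'\in R,\ c'\notin N[c]}\big(Q(c)\cap N[c']\big).$$
By (★), $|F_0|\le|R|+\gamma|R|^2$. Call $v\notin F_0$ *linking* if, for some piece $X$, it is big in $X$ and comes after some vertex of $C_X$. Call the other vertices outside $F_0$ *plain*.

If a plain vertex $v$ is big in $X$, then $C_X\subseteq Q(v)$, so $v$ dominates all of $X$ by (★). Choose $\gamma$ vertices from each piece. The trace of a plain vertex on the chosen vertices determines the pieces in which it is big. Thus the closed neighborhoods of two plain vertices with equal trace differ on at most $|Y_0|+2\gamma p$ vertices of $Y$.

Let $F$ consist of $F_0$ and one plain vertex for each such trace. By Lemma 4, $|F|\le K^{O(\gamma^2)}$. Let $V_0$ consist of $F_0$ and all plain vertices. This gives property 3.

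**Regions.** Join two pieces if some linking vertex is big in both. For the $j$-th connected component of this auxiliary graph:

* let $Y_j$ be the union of its pieces;
* let $V_j$ be the set of linking vertices that are big in one of its pieces;
* let $r=r_j$ be the first vertex in the union of its sets $C_X$.

A vertex of $V_j$ dominates at most $|Y_0|+\gamma p$ vertices of $Y\setminus Y_j$. It remains to prove $Y_j\cup V_j\subseteq Q(r)$.

A piece $X$ with $r\in C_X$ satisfies $X\subseteq Q(r)$. We propagate this inclusion through the component. Suppose that $X\subseteq Q(r)$, and let $v\in V_j$ be big in $X$. By (★), $v$ dominates $r$. Since $v$ is linking, the choice of $r$ gives $r<v$. Thus $v\in Q(r)$.

Let $X'$ be another piece in which $v$ is big. Then $v$ dominates $C_{X'}$. As $v\in Q(r)\setminus F_0$, it follows that $C_{X'}\subseteq N[r]$. If $r\in C_{X'}$, then $X'\subseteq Q(r)$. Otherwise $C_{X'}\subseteq Q(r)$, and (★) gives $X'\subseteq Q(r)$. By connectivity, $Y_j\cup V_j\subseteq Q(r)$. ∎

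Apply Lemma 7 to $W$, then to each region, and so on. This gives a rooted *decomposition tree* whose nodes are subsets of $W$. We use this tree only in the analysis.

**Lemma 8.** Every downward path from the top node $W$ has fewer than $\Delta=3\gamma(2K)^{2\gamma}$ edges.

*Proof.* Suppose that $Y^0\supset Y^1\supset\dots\supset Y^\Delta$ is such a path. Let $r_i$ be the root of the region $Y^i$, and choose $z_i\in Y^{i-1}\setminus N[r_i]$. Then $z_j\in Q(r_i)$ for all $j>i$. In particular, the $z_i$ are distinct, and so are the $r_i$.

Put $I_0=[\Delta]$. For $a=1,\dots,2\gamma$, let $p_a=\max I_{a-1}$. Choose $u_a\in D_{z_{p_a}}$ that dominates as many $z_i$ with $i\in I_{a-1}$ as possible, and let $I_a$ be the set of these indices. Then
$$|I_a|\ge(|I_{a-1}|-1)/K\ge|I_{a-1}|/(2K),$$
so $|I_{2\gamma}|\ge3\gamma$. The $u_a$ are distinct, because $u_a$ misses $z_{p_a}$ and $u_1,\dots,u_{a-1}$ dominate it.

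Let $J$ consist of the $2\gamma$ smallest indices of $I_{2\gamma}$. For $i\in J$, each $u_a$ dominates at least $\gamma$ vertices $z_j\in Q(r_i)$, so it dominates $r_i$. Also $u_a\ne r_i$, since $u_a$ dominates $z_i$. Thus each of the $4\gamma^2$ pairs $(a,i)\in[2\gamma]\times J$ satisfies $r_i\in Q(u_a)$ or $u_a\in Q(r_i)$.

Fix $a$. The vertex $z_{p_a}$ dominates all $r_i$ with $i\in J$, but not $u_a$. By (★), fewer than $\gamma$ of these $r_i$ lie in $Q(u_a)$.

Fix $i\in J$. The vertex $z_i$ dominates all $u_a$, but not $r_i$. By (★), fewer than $\gamma$ of the $u_a$ lie in $Q(r_i)$.

This accounts for at most $4\gamma(\gamma-1)$ pairs, a contradiction. ∎

The next bound is *linear* in $|S|$. This is what keeps the cost of each marking round to a factor polynomial in $k$.

**Lemma 9.** For every $S\subseteq V$, the vertices of $W$ have at most $K^{O(\gamma^3)}(|S|+1)$ distinct traces on $S$.

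*Proof.* Send each $v\in S$ down the decomposition tree, starting at $W$. At a node $Y$, use the partition of $V$ belonging to $Y$.

* If $v\in V_j$ with $j\ge1$, discard the at most $L$ vertices of $Y\setminus Y_j$ that $v$ dominates, and send $v$ to $Y_j$.
* If $v\in V_0$, discard the at most $L$ vertices of $Y$ on which $v$ differs from its template, and stop.

Let $\mathcal T$ consist of $W$ and all visited nodes. By Lemma 8, $|\mathcal T|\le\Delta|S|+1$. Also discard $Y_0$ for every $Y\in\mathcal T$. In total, at most $2L(\Delta|S|+1)$ vertices are discarded.

Every remaining vertex of $W$ lies in a node $Y'\notin\mathcal T$ whose parent is in $\mathcal T$. There are at most $L|\mathcal T|$ such nodes. Fix one, and fix $v\in S$. Consider the deepest ancestor of $Y'$ that $v$ visits. If $v$ stops there, it agrees with its template on the remaining vertices of $Y'$. Otherwise $v$ moves to a region disjoint from $Y'$, and it dominates no remaining vertex of $Y'$.

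So the trace on $S$ of a remaining vertex of $Y'$ is determined by its trace on the at most $L\Delta$ templates of the ancestors of $Y'$. By Lemma 4, there are at most $(L\Delta+1)^{\gamma+2}=K^{O(\gamma^3)}$ possibilities. Summing over $Y'$ and adding the discarded vertices proves the lemma. ∎

### 4.3 Marking

Apply Lemma 7 to $W$. Write $W_0,W_1,\dots,W_m$ for the partition of $W$, and keep the notation $r_j$, $F$ and $V_j$. Put
$$\rho=\big\lceil\sqrt{\log k}\,\big\rceil,\qquad \tau=\lfloor\log k/\log\rho\rfloor+1=O(\log k/\log\log k).$$

Start with $S_0=F$. For $i=0,\dots,\tau$, do the following.

1. Partition each region $W_j$ into *cells* according to the trace on $S_i$.
2. Apply Lemma 6 to each cell $X$, with parameters $\rho$ and $\eta=kL+1$. Let $E_i$ be the union of $W_0$ and all the sets $X^*$.
3. Obtain $S_{i+1}$ from $S_i$ by adding, for each $j\ge1$, all $v\in V_j$ that dominate some vertex of $E_i\setminus N[r_j]$.

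We first bound these sets. Since $(2\rho)^{\gamma\rho+1}\le k^{O(\gamma)}$, Lemmas 6 and 9 give
$$|E_i|\le K^{O(\gamma^3)}(|S_i|+1).$$
Since $V_j\subseteq Q(r_j)$, a vertex outside $N[r_j]$ dominates fewer than $\gamma$ vertices of $V_j$. Thus $|S_{i+1}|\le|S_i|+\gamma L|E_i|$. Together these give
$$|E_\tau|\le(\gamma k)^{O(\gamma^3\log k/\log\log k)}.\tag{5}$$

**Lemma 10.** Every $z^*\in W\setminus E_\tau$ is redundant.

*Proof.* Let $D$ be a minimum $(W-z^*)$-dominator with $|D|\le k$. Define the set of *heavy* indices in round $i$ by
$$\mathcal H_i=\{\,j\ge1:\ |(D\cap V_j)\setminus S_i|>\rho\,\}.$$
Then $\mathcal H_{i+1}\subseteq\mathcal H_i$ and $|\mathcal H_0|\le k$.

**Claim.** If $j\ge1$ and $j\notin\mathcal H_i$, then every $z\in W_j\setminus E_i$ is dominated by $D\cap(S_i\cup V_0\cup V_j)$. This includes the case $z=z^*$.

Let $X$ be the cell of $z$ in round $i$, so that $z\in X\setminus X^*$. Each vertex of $S_i$, and in particular each template, dominates all of $X$ or none of it. There are three cases.

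* A vertex of $D\cap S_i$ dominates $X$. Then we are done.
* The template of some $v\in D\cap V_0$ dominates $X$. Then $|X\setminus N[v]|\le L$. By Lemma 6 with $B=\{v\}$, the vertex $v$ dominates $z$.
* Neither holds. Let $B=(D\cap V_j)\setminus S_i$, so that $|B|\le\rho$. By Lemma 7, each vertex of $D\setminus B$ dominates at most $L$ vertices of $X$. As $D$ dominates $X-z^*$, we get $|X\setminus N[B]|\le kL+1$. By Lemma 6, $B$ dominates $z$.

This proves the Claim.

Fix $i<\tau$. Form $D'$ from $D$ as follows: for all $j\in\mathcal H_i$ remove the vertices of $V_j\setminus S_{i+1}$, and afterwards add the roots $r_j$ with $j\in\mathcal H_i$. We check that $D'$ dominates each $z\in W-z^*$.

* Let $z\in E_i$, and let $v\in D$ dominate $z$. If $v$ was removed, then $v\in V_j\setminus S_{i+1}$ for some $j\in\mathcal H_i$. By step 3, $z\in N[r_j]$.
* Let $z\in W_j\setminus E_i$ with $j\in\mathcal H_i$. Then $r_j$ dominates $z$.
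* Let $z\in W_j\setminus E_i$ with $j\notin\mathcal H_i$. The Claim gives a vertex of $D$ that dominates $z$ and was not removed.

Since $D$ has minimum size, at most $|\mathcal H_i|$ vertices were removed. Each $j\in\mathcal H_{i+1}$ accounts for more than $\rho$ removed vertices. Hence
$$|\mathcal H_{i+1}|\le|\mathcal H_i|/\rho.$$
As $\rho^\tau>k$, the set $\mathcal H_\tau$ is empty. The Claim for $i=\tau$ now shows that $D$ dominates $z^*$. ∎

### 4.4 Proof of Theorem 2

Start with $W=V$. Section 4.1 either finds a redundant vertex or establishes (C). In the second case, Lemma 10 finds a redundant vertex unless $W=E_\tau$. Delete one redundant vertex and start again. Every step takes polynomial time, with degree independent of $\gamma$. We end with a core $W$ whose size satisfies the bound (5).

Let $U\subseteq V$ contain one vertex for each trace on $W$, and put $G'=G[W\cup U]$. By Lemma 4, $G'$ has the claimed number of vertices.

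Suppose that $G$ has a dominating set of size at most $k$. A minimum $W$-dominator can be chosen inside $U$, and it has size at most $k$. Since $W$ is a core, it dominates $G$, and hence also $G'$.

Conversely, a dominating set of $G'$ of size at most $k$ is a $W$-dominator. A minimum $W$-dominator then has size at most $k$, and so it dominates $G$. ∎

## 5. The algorithm: proof of Theorem 3

We assign undominated vertices to the $k$ positions of a solution, in the spirit of [12, 5]. The new ingredients are to always try the first remaining candidate, and to guess one trace per position.

**Preprocessing.** Start with $W=V$. While some $z\in W$ has $|Q(z)\cap W|>\gamma k$, delete $z$ from $W$. By (★), any set of at most $k$ vertices that dominates $W-z$ also dominates $z$. So it suffices to dominate the final set $W$.

**Search.** Maintain candidate sets $C_1,\dots,C_k$, all initially equal to $V$. Abandon a branch if one of them becomes empty. If the first vertices of $C_1,\dots,C_k$ together dominate $W$, accept. Otherwise pick $z\in W$ that they miss. Branch over $j\in[k]$: *assign* $z$ to position $j$, and replace $C_j$ by $C_j\cap N[z]$.

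Each position has at most one additional branching. Immediately after position $j$ receives its $(2\gamma-1)$-th vertex, let $A$ be the union of the sets $Q(z)\cap W$ over the vertices $z$ assigned to it. Partition $C_j$ by the trace on $A$, and branch over which class to keep. Since $|A|\le2\gamma^2k$, Lemma 4 bounds the number of classes by $(2\gamma^2k+1)^{\gamma+2}$.

If a solution exists, write it as a $k$-tuple, allowing repetitions. At each branching, some branch keeps this tuple in $C_1\times\dots\times C_k$. So the search is correct, and it remains to bound its depth.

**Lemma 11.** No position receives $4\gamma-1$ vertices and keeps a nonempty candidate set.

*Proof.* Suppose that a position receives $z_1,\dots,z_{4\gamma-1}$. Let $d_0$ be its initial first candidate. Let $d_i$ be its first candidate after $z_i$ has been processed, including the additional branching if $i=2\gamma-1$. Then $d_{i-1}$ does not dominate $z_i$, while $d_l$ dominates $z_i$ for all $l\ge i$. Hence the $z_i$ are distinct and $d_0<d_1<\cdots$.

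Put $e=3\gamma-1$. The vertex $z_{e+1}$ dominates $d_{e+1},\dots,d_{e+\gamma}$, but not $d_e$. By (★), one of these $\gamma$ vertices, say $d$, lies outside $N[d_e]$. Both $d$ and $d_e$ dominate $z_1,\dots,z_e$. So none of $z_1,\dots,z_e$ equals $d_e$, and by (★) fewer than $\gamma$ of them come after $d_e$.

Call $z_i$ *early* if $i\le e$ and $z_i<d_e$. There is a set $Z$ of $\gamma$ early vertices among $z_1,\dots,z_{2\gamma-1}$. There is also an early vertex $z_a$ with $2\gamma\le a\le e$. Every early vertex has $d_e,\dots,d_{e+\gamma}$ as later neighbors. By (★), the early vertices are pairwise adjacent.

The candidates $d_{a-1}$ and $d_a$ have the same trace on $A$, but differ on $z_a$. Thus $z_a\notin A$. Since $z_a$ is adjacent to all of $Z$, this forces $Z\subseteq Q(z_a)$. But $d_{a-1}$ dominates $Z$, so it dominates $z_a$ by (★), a contradiction. ∎

Every branch therefore has at most $4\gamma k$ assignments and at most $k$ additional branchings. The search tree has at most
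$$k^{4\gamma k}\,(2\gamma^2k+1)^{(\gamma+2)k}=(\gamma k)^{O(\gamma k)}$$
leaves, and each node takes polynomial time. This proves Theorem 3. ∎
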